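\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\epsilon}
\newcommand{\Kt}{\tilde K}
\newcommand{\greedy}{\textsc{Greedy}}
\newcommand{\gmax}{\textsc{Greedy+Max}}
\newcommand{\smax}{\textsc{Sieve+Max}}

\title{One Threshold Suffices: A Short Proof of the\\ $1/2$-Approximation for Submodular Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avdiukhin, Yaroslavtsev and Zhou proved that \gmax, which tries adding one extra item to each partial greedy solution, is a $1/2$-approximation for monotone submodular maximization under a knapsack constraint. Their proof and the later one of Feldman, Nutov and Shoham bound the rate at which the greedy solution gains value along its run. We give a proof of a few lines that examines one set and uses submodularity once. For a suitable density threshold, every set that is stable at that threshold is within one item of a $1/2$-approximation, and the greedy algorithm passes through a stable set for every threshold. The same lemma yields the streaming and distributed $(1/2-\eps)$-approximations with the originally stated resource bounds. For these we change the sequence of thresholds, since the original sequence can fail.
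\end{abstract}

\section{Introduction}

Many summarization and recommendation tasks ask for a valuable set of items within a budget, where the value has diminishing returns. The natural heuristic, \greedy, keeps taking the item with the best gain per unit cost. It can be arbitrarily bad, because a cheap item may block a valuable expensive one. Avdiukhin, Yaroslavtsev and Zhou~\cite{AYZ} showed that a small repair guarantees half of the optimum: try to complete each intermediate solution with one more item, and keep the best result.

This paper gives a simpler proof of their theorem. The proof is Section~\ref{sec:offline}, which needs only the definitions below. The remaining sections carry it over to the other two models of computation in~\cite{AYZ}.

\subsection{Preliminaries and our contributions}

Let $E$ be a set of $n\ge1$ items, let $K$ be an integer capacity, and let each item have a cost $1\le c(e)\le K$. A set $S$ is \emph{feasible} if $c(S)=\sum_{e\in S}c(e)\le K$. Feasible sets have at most $\Kt=\min(n,K)$ items. We write $S+e$ for $S\cup\{e\}$, and say that $e$ \emph{fits} $S$ if $S+e$ is feasible.

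The objective $f\colon2^E\to\mathbb R_{\ge0}$ is monotone and submodular. That is, the gain $f(e\mid S)=f(S+e)-f(S)$ is non-negative and does not increase as $S$ grows. The \emph{density} of $e$ with respect to $S$ is $f(e\mid S)/c(e)$. A query to $f$ takes unit time, and all algorithms below query only feasible sets. Throughout, $O$ is a nonempty feasible set of maximum value and $0<\eps<1/2$.

The main theorem is the following.

\begin{theorem}[Offline \gmax~\cite{AYZ}]\label{thm:offline}
\gmax{} returns a feasible set of value at least $f(O)/2$, using $\mathcal O(\Kt n)$ queries and time.
\end{theorem}

In the \emph{multi-pass streaming model}, the items can only be read sequentially, and space is measured in stored items and numbers.

\begin{theorem}[Streaming]\label{thm:stream}
A deterministic algorithm finds a feasible set of value at least $(1/2-\eps)f(O)$ with $\mathcal O(1/\eps)$ passes, $\mathcal O(\Kt)$ space, and $\mathcal O(n/\eps)$ queries and time.
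\end{theorem}

The bound stated in~\cite{AYZ} has an additional $n\log\Kt$ term in the queries and time.

In the \emph{massively parallel (MPC) model}, the items are spread over $\lceil\sqrt{n/\Kt}\,\rceil$ machines, one of them central, which exchange messages in rounds. Each machine is limited to $\mathcal O(\sqrt{n\Kt})$ memory, and to the same amount of time, queries and communication per round.

\begin{theorem}[Distributed]\label{thm:mpc}
A randomized MPC algorithm always returns a feasible set of value at least $(1/2-\eps)f(O)$, and finishes in $\mathcal O(1/\eps)$ rounds with probability $1-e^{-\Omega(\Kt/\eps)}$.
\end{theorem}

Our algorithms for the last two theorems follow the design in~\cite{AYZ} but use different thresholds. Some change is necessary: on Example~\ref{ex:gap}, the streaming algorithm printed in the arXiv version of~\cite{AYZ} stays a constant below $1/2$ for all $\eps$.

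\subsection{Relationship to previous work}

The original proof of Theorem~\ref{thm:offline} interpolates the values of the greedy and augmented solutions by functions of the budget spent, and derives a differential inequality for them. It then integrates, using the monotonicity of the derivative, and accounts separately for the item that crosses a critical cost.

The simplest earlier proof that we know is by Feldman, Nutov and Shoham~\cite{FNS}, who call the algorithm \textsc{Greedy}$^+$. They derive a lower bound on the density of each greedy step. They sum these bounds up to the step after which the costliest optimal item has no room, and appeal to a $1-1/e$ lemma if there is no such step. Figure~\ref{fig:proofs} compares the three proofs.

\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}\hline
Proof & Object studied & Comparison with $O$ & Further ingredients\\\hline\hline
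\cite{AYZ} & interpolated greedy run & on an interval of budgets & concavity, integration, crossing item\\
\cite{FNS} & sequence of greedy steps & at each step & summed rate bounds, $1-1/e$ lemma\\
Here & one set & once & choice of a threshold\\\hline
\end{tabular}
\caption{Proofs that \gmax{} is a $1/2$-approximation.}\label{fig:proofs}
\end{figure}

Our proof combines two known ideas. Setting aside the costliest item of $O$, and bounding the other items by their densities, comes from~\cite{AYZ}. Arguing that a threshold solution either spends a lot or leaves little behind comes from the analysis of \textsc{Sieve-Streaming}~\cite{BMKK}. Huang, Kakimura and Yoshida~\cite{HKY} used such arguments for knapsacks. Our contribution is to apply this dichotomy, with the right threshold, to \gmax{} itself, so that the greedy run no longer has to be tracked.

For the other two theorems, the closest further work is by Li, Feldman, Kazemi and Karbasi~\cite{LFKK}. They obtain $1/2-\eps$ in time $\mathcal O(n\eps^{-1}\log\eps^{-1})$ by thresholding and post-processing. Our estimate of $f(O)$ adapts theirs and that of Kuhnle~\cite{Kuh} to small space and feasible queries. The sampling in our distributed algorithm is due to Kumar et al.~\cite{KMVV} and Liu and Vondr\'ak~\cite{LV}, and is also used in~\cite{AYZ}.

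Recent preprints give other algorithms that reach $1-1/e$ with $\mathcal O(n^2)$ queries~\cite{JCZYC} and $1/2-\eps$ in a single pass~\cite{HMM}. We use neither result, and we have not compared our lemma with the single-pass analysis.

\subsection{Our techniques}

Regard a threshold $\tau$ as a price per unit of cost. A set is \emph{stable} if it is worth its price and no item that fits would add more than its own price. Let $r$ be the cost of $O$ without its costliest item. A stable set that costs at least $r$ is worth at least $\tau r$. A stable set that costs at most $r$ has room for any single optimal item, and adding the costliest one brings it within $\tau r$ of the optimum. The price with $\tau r=f(O)/2$ balances the two cases.

The order in which the set was built plays no role. With this price, one scan of the items in any order, followed by one augmentation, would do. The only use of the greedy rule is that it visits a stable set for every price, so the right price need not be known.

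\section{Algorithms and analysis}

\subsection{Offline algorithm \gmax}\label{sec:offline}

For a feasible set $T$, let $f^+(T)$ be the largest value of a feasible set obtained by adding at most one item to $T$.

\begin{algo}[\gmax~\cite{AYZ}]
Start with $G=\emptyset$. While some item outside $G$ fits $G$, do the following. Among these items, find $s$ of largest gain and $a$ of largest density. Record $G+s$, and replace $G$ by $G+a$. At the end, return the best recorded set.
\end{algo}

The output has value at least $f^+(G)$ for every set $G$ that the algorithm holds. This includes the final one, since $f(G+s)\ge f(G+a)$ in the last iteration.

\begin{definition}[Stable set]
For $\tau\ge0$, a feasible set $T$ is \emph{$\tau$-stable} if $f(T)\ge\tau c(T)$, and $f(e\mid T)\le\tau c(e)$ for every item $e$ that fits $T$.
\end{definition}

Let $o$ be a costliest item of $O$, and let $r=c(O\setminus\{o\})$.

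\begin{lemma}[Threshold lemma]\label{lem:main}
Let $T$ be $\tau$-stable. If $c(T)>r$, then $f(T)\ge\tau r$. If $c(T)\le r$, then $f^+(T)\ge f(O)-\tau r$.
\end{lemma}

\begin{proof}
The first claim follows from $f(T)\ge\tau c(T)$. If $c(T)\le r$, then every $e\in O$ fits $T$, because $c(T)+c(e)\le r+c(o)\le K$. By monotonicity, submodularity and stability,
\[
f(O)\le f(T+o)+\sum_{e\in O\setminus\{o\}}f(e\mid T)\le f^+(T)+\tau r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
If $r=0$, then $f^+(\emptyset)=f(O)$. Otherwise let $\tau=f(O)/(2r)$, and let $T$ be the first greedy set for which no fitting item has density above $\tau$. It exists because the final set qualifies. Every item of $T$ was chosen with density above $\tau$, so $T$ is $\tau$-stable. Both cases of Lemma~\ref{lem:main} now give $f^+(T)\ge f(O)/2$. The algorithm makes at most $\Kt$ iterations, each with $\mathcal O(n)$ queries and time.
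\end{proof}

\subsection{Streaming algorithm}\label{sec:stream}

Call an item \emph{eligible} at threshold $\tau$ if it fits the current set $T$ and has density above $\tau$. To \emph{scan} a sequence of items is to add to $T$ each one that is eligible when its turn comes. An ineligible item stays ineligible as $T$ grows, so a scan of $E$ leaves no eligible item.

We may assume $f(O)>0$. The algorithm takes a number $\Lambda$ with $f(O)\le\Lambda\le Cf(O)$ for a constant $C$. Lemma~\ref{lem:estimate} provides one with $C=10$ in two passes.

\begin{algo}[\smax{} with new thresholds]\label{alg:stream}
Let $N=\lceil3C/\eps\rceil$ and $T=\emptyset$. In one pass, record the best single item. Then let $\tau$ run through
\[
\frac{\Lambda}{K}\cdot\left(\frac N1,\ \frac N2,\ \dots,\ \frac NN,\ \frac{N-1}N,\ \dots,\ \frac1N\right).
\]
For each $\tau$, scan $E$ at threshold $\tau$ and call the resulting set $T_\tau$. In a further pass, record a set attaining $f^+(T_\tau)$. Return the best recorded set.
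\end{algo}

The thresholds decrease, so each $T_\tau$ is $\tau$-stable. When $r$ is small, the list approximates the ideal threshold only coarsely. In that case the knapsack has room to spare, and the later scans make up the loss.

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
There are $\mathcal O(1/\eps)$ passes of $\mathcal O(n)$ time each, and only the current set and the best recorded set are kept between passes.

Rescale so that $K=\Lambda=1$. Put $v=f(O)/2$, so that $1/N\le v\le1/2$, and let $A$ be the value of the output. Since $3/N\le\eps f(O)$, it suffices to prove $A\ge v-3/N$.

Let $\tau$ be the largest threshold with $\tau r\le v$, and let $\sigma$ be the largest with $\sigma r\le1/N$. Both exist because $r\le1$. Also $\sigma\le\tau$, so $T_\tau\subseteq T_\sigma$.

If $c(T_\tau)\le r$, then Lemma~\ref{lem:main} gives $A\ge v$. If $c(T_\sigma)\le1-r$, then every item of $O\setminus\{o\}$ fits $T_\sigma$, and so
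\[
2v\le f(T_\sigma)+f(\{o\})+\sigma r\le2A+1/N.
\]
In the remaining case $c(T_\tau)>r$ and $c(T_\sigma)>1-r$. The items of $T_\sigma\setminus T_\tau$ were added with density above $\sigma$, so
\[
A\ge(\tau-\sigma)c(T_\tau)+\sigma c(T_\sigma)\ge(\tau-\sigma)r+\sigma(1-r)\ge\tau r+\sigma-2/N.
\]

It remains to check that $\tau r+\sigma\ge v-1/N$. This is clear if $\sigma\ge1$. Otherwise $\sigma+1/N\le1$ is a threshold, and the maximality of $\sigma$ gives
\[
\sigma>\frac1{Nr}-\frac1N\qquad\text{and}\qquad r>\frac1N.
\]
Hence $\tau<N$, and the next larger threshold $\tau'$ satisfies $\tau'r>v$. If $\tau<1$, then $\tau=\tau'-1/N$, so $\tau r>v-r/N$. If $\tau\ge1$, then $\tau=\tau'(1-\tau/N)$, so $\tau r>v-v\tau/N\ge v-v^2/(Nr)$. In both cases $\tau r>v-1/(Nr)$. Adding the bound on $\sigma$ completes the proof.
\end{proof}

\subsection{Distributed algorithm}

Write $k=\Kt$, $s=\sqrt{nk}$ and $p=k/s$. Order the items machine by machine. The analysis of Algorithm~\ref{alg:stream} needs only that each scan adds eligible items until none is left, and the following procedure does this in $\mathcal O(1)$ rounds.

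\begin{algo}[Distributed scan at threshold $\tau$]\label{alg:mpc}
Sample each item independently with probability $p$, and send the sample $\Gamma$ to the central machine. This machine scans $\Gamma$ and broadcasts $T$. All machines send it the set $W$ of items that are still eligible, and it scans $W$.
\end{algo}

\begin{lemma}\label{lem:sample}
For a fixed threshold and starting set, each of the events $|\Gamma|>4s$ and $|W|>4s$ has probability at most $e^{-k}$.
\end{lemma}

\begin{proof}
The size of $\Gamma$ is binomial with mean $s\ge k$, so the Chernoff bound gives probability at most $(e^3/4^4)^s\le e^{-k}$. For $W$, go through $E$ in order and toss each item's sampling coin when it is reached. An item that is eligible at its turn is added with probability $p$, and at most $k$ items can be added. Every item of $W$ was eligible at its turn. Thus $|W|>4s$ requires at most $k$ successes in the first $\lceil4s\rceil$ tosses for eligible items. The expected number of successes in that many tosses is at least $4k$, so the Chernoff bound gives probability at most $e^{-9k/8}$.
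\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mpc}]
Compute $\Lambda$ by Lemma~\ref{lem:mpcestimate}, and run Algorithm~\ref{alg:stream} with distributed scans. To find an augmentation, broadcast $T$ and collect the best item from each machine. A broadcast has total size $\mathcal O(k\sqrt{n/k})=\mathcal O(s)$.

Before sending $\Gamma$ or $W$, the machines report their counts. If the total exceeds $4s$, the attempt is undone and repeated with fresh coins. The resource limits therefore always hold, and so does the approximation guarantee of Section~\ref{sec:stream}.

Counting the estimate, we need $J=2N$ successful attempts. Given the past, an attempt fails with probability at most $(2/e)^k$, by Lemmas~\ref{lem:sample} and~\ref{lem:mpcestimate}. The probability that $21J$ attempts do not suffice is at most
\[
\binom{21J}{J}(2/e)^{20kJ}\le(21e)^J(2/e)^{20kJ}\le e^{-kJ}.\qedhere
\]
\end{proof}

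\begin{thebibliography}{BMKK14}
\small
\bibitem[AYZ19]{AYZ} D.~Avdiukhin, G.~Yaroslavtsev and S.~Zhou. ``Bring Your Own Greedy''+Max: Near-optimal $1/2$-approximations for submodular knapsack. arXiv:1910.05646, 2019. Conference version in AISTATS 2020.
\bibitem[BMKK14]{BMKK} A.~Badanidiyuru, B.~Mirzasoleiman, A.~Karbasi and A.~Krause. Streaming submodular maximization: Massive data summarization on the fly. KDD 2014.
\bibitem[FNS20]{FNS} M.~Feldman, Z.~Nutov and E.~Shoham. Practical budgeted submodular maximization. arXiv:2007.04937, 2020.
\bibitem[HKY17]{HKY} C.-C.~Huang, N.~Kakimura and Y.~Yoshida. Streaming algorithms for maximizing monotone submodular functions under a knapsack constraint. APPROX 2017.
\bibitem[HMM26]{HMM} M.~Hajiaghayi, D.~Mittal and M.~Monemizadeh. arXiv:2612.11684, 2026, version titled \emph{Optimal streaming submodular maximization over matroids and knapsacks}.
\bibitem[JCZ+26]{JCZYC} Z.~Jiang, S.~Chen, H.~Zhang, W.~Yang and S.~Chen. Faster greedy algorithms and a query lower bound for knapsack-constrained monotone submodular maximization. arXiv:2612.21633, 2026.
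\bibitem[KMVV15]{KMVV} R.~Kumar, B.~Moseley, S.~Vassilvitskii and A.~Vattani. Fast greedy algorithms in MapReduce and streaming. ACM Transactions on Parallel Computing, 2015.
\bibitem[Kuh21]{Kuh} A.~Kuhnle. Quick streaming algorithms for maximization of monotone submodular functions in linear time. AISTATS 2021.
\bibitem[LFKK22]{LFKK} W.~Li, M.~Feldman, E.~Kazemi and A.~Karbasi. Submodular maximization in clean linear time. NeurIPS 2022. arXiv:2006.09327.
\bibitem[LV19]{LV} P.~Liu and J.~Vondr\'ak. Submodular optimization in the MapReduce model. SOSA 2019.
\end{thebibliography}

\appendix
\section{Estimating the optimum}

This appendix is needed only for Theorems~\ref{thm:stream} and~\ref{thm:mpc}. Let $\Delta=\max_e f(\{e\})$, which takes one pass or one round to compute. By subadditivity, $\Delta\le f(O)\le\Kt\Delta$, so we may assume $\Delta>0$. Call an item \emph{small} if its cost is at most $K/2$. A feasible set has at most one item that is not small.

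\begin{lemma}\label{lem:estimate}
Given $\Delta$, one pass over a set $X\subseteq E$, with $\mathcal O(\Kt)$ space and constant time per item, yields $\lambda\in\{\Delta,2\Delta,4\Delta,\dots\}$ such that $\lambda\le f(O)$ and $f(S)\le10\lambda$ for every feasible $S\subseteq X$.
\end{lemma}

\begin{proof}
Start with $\lambda=\Delta$ and a block $B=\emptyset$. Add each small item $e$ to $B$ if $f(e\mid B)>4\lambda c(e)/K$. Whenever this makes $f(B)\ge2\lambda$, discard the block, double $\lambda$, and start a new empty block.

Between items we have $4\lambda c(B)/K\le f(B)<2\lambda$, so $c(B)<K/2$. Hence all queried sets are feasible, and $\lambda\le f(O)$ throughout.

A block discarded at level $\lambda'$ has value below $2\lambda'+\Delta\le3\lambda'$. For the final $\lambda$, the union $U$ of all blocks, including the last, therefore satisfies
\[
f(U)\le2\lambda+3(\lambda/2+\lambda/4+\cdots)=5\lambda.
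\]
Every small $e\in X$ has $f(e\mid U)\le4\lambda c(e)/K$, since it was either added to a block or rejected. Thus every feasible $S\subseteq X$ has $f(S)\le f(U)+4\lambda+\Delta\le10\lambda$.
\end{proof}

For the streaming algorithm, take $X=E$ and $\Lambda=10\lambda$.

\begin{lemma}\label{lem:mpcestimate}
In the MPC model, an attempt of $\mathcal O(1)$ rounds finds $\Lambda$ with $f(O)\le\Lambda\le41f(O)$, or reports failure. It fails with probability at most $(2/e)^k$, where $k=\Kt$.
\end{lemma}

\begin{proof}
Draw $\Gamma$ as in Algorithm~\ref{alg:mpc}, and apply Lemma~\ref{lem:estimate} to it to get $\lambda_1$. Scan $\Gamma$, starting from the empty set, at threshold $\tau=20\lambda_1/K$. The resulting set $T$ has $f(T)\le10\lambda_1$, and hence $c(T)\le f(T)/\tau\le K/2$. Collect the set $W$ of items that are still eligible, and apply Lemma~\ref{lem:estimate} to it to get $\lambda_2$. The attempt fails if $|\Gamma|$ or $|W|$ exceeds $4s$, which is checked before the items are sent.

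Every small item outside $W$ fits $T$, and so has density at most $\tau$. Therefore
\[
f(O)\le f(O\cap W)+f(T)+\sum_{e\in O\setminus W}f(e\mid T)\le10\lambda_2+10\lambda_1+20\lambda_1+\Delta,
\]
and $\Lambda=41\max(\lambda_1,\lambda_2)$ works.

The threshold depends on $\Gamma$, but it has at most $1+\log_2k\le k$ possible values. Applying Lemma~\ref{lem:sample} to each of them bounds the failure probability by $(k+1)e^{-k}\le(2/e)^k$.
\end{proof}

\section{The original thresholds}

Algorithm~2 in the arXiv version of~\cite{AYZ} receives an $\alpha$-approximation $\lambda$ of $f(O)$, for a constant $0<\alpha\le1$, and uses thresholds in $(\lambda/(2K),\lambda/(\alpha K)]$. With $f(O)=K=1$, its analysis handles the first pass by noting that the densities are at least $1$. This is not enough, because the inequality being proved multiplies the density by $1-c(o)$, which can be small.

\begin{example}\label{ex:gap}
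Scale costs so that $K=1$, put $\eta=\alpha^2/32$, and define a weighted coverage function on six items.
\begin{itemize}
\item Items $b_1,\dots,b_4$ cost $\alpha/32$ each and cover disjoint regions of weight $(1/2+\eta)/4$ each.
\item Item $o$ costs $1-\alpha/8$ and covers a separate region of weight $1/2-\eta$.
\item Item $a$ costs $\alpha/4$, covers weight $(1/2-\eta)/4$ inside the region of each $b_i$, and comes first in the stream.
\end{itemize}
The optimum $\{o,b_1,\dots,b_4\}$ has value $1$. For every admissible $\lambda\in[\alpha,1]$, all thresholds lie in $(\alpha/2,1/\alpha]$. Item $a$ has density at least $1/\alpha$ and is taken at once. After that, $o$ does not fit and each $b_i$ has density $\alpha/2$, so nothing else is taken. The best augmented set is $\{a,b_1\}$, of value $1/2-\alpha^2/64$, regardless of $\eps$.
\end{example}

\end{document}
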